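\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\Spec}{{\mathrm{Spec}\,}}

\title[Reconstruction from arithmetic quandles]
{A short proof of the reconstruction theorem for arithmetic quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

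\begin{document}

\begin{abstract}
Let $X$ be the spectrum of the ring of integers of $\bQ$ or of a quadratic field,
with one prime removed, and suppose that $\pi_1^\ab(X)$ is infinite.
Takahashi proved that the field and the prime are determined
by a topological quandle made from Frobenius automorphisms.

We give a simpler proof.
An isomorphism of quandles induces a $p$-adic linear map,
which we show to be $z\mapsto az+b\bar z$ with $a$ and $b$ rational,
and all the assertions follow from this formula.
No theorem of transcendental number theory is quoted:
the one fact needed is proved in less than a page by the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

In a quandle, every element $q$ acts as a symmetry which fixes $q$.
Formally, one has a set $Q$ with an operation $\rhd$
such that, for each $q\in Q$,
\begin{enumerate}
\item
$q\rhd q=q$, and
\item
the map $r\mapsto q\rhd r$ is an automorphism of $(Q,\rhd)$.
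\end{enumerate}

Joyce (\cite{Joyce1982}) and Matveev (\cite{Matveev1982})
used this structure to record the monodromy around a knot.
Guided by the analogy between knots and primes,
Takahashi (\cite{Takahashi2019}) replaced monodromy by Frobenius.
Given an arithmetic scheme $X$ and a set $\cM$ of closed points,
he made the points over $\cM$ in the maximal abelian \'etale cover of $X$
into a topological quandle $Q^\ab(X,\cM)$.
This paper gives a short proof of his main theorem.

\begin{theorem}[Theorem \ref{thm_main}]
Let $K$ and $K'$ be number fields of degree at most $2$, and put
$X=\Spec\cO_K\setminus\{\fp\}$ and $X'=\Spec\cO_{K'}\setminus\{\fp'\}$
for maximal ideals $\fp$ and $\fp'$.
Suppose that at least one of $\pi_1^\ab(X)$ and $\pi_1^\ab(X')$ is infinite.
Let $\cM\subset X$ and $\cM'\subset X'$ be sets of primes of density $1$, and
$\varphi: Q^\ab(X,\cM)\to Q^\ab(X',\cM')$
an isomorphism of topological quandles.

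Then $\varphi$ preserves residue characteristics,
and there is an isomorphism $\sigma: K\to K'$ with $\sigma(\fp)=\fp'$.
If $K$ is not real quadratic, one can take $\sigma$ such that
$\varphi$ sends the points over $\fl$ to points over $\sigma(\fl)$
for every $\fl\in\cM$.
\end{theorem}

Here is the plan of the proof.
The map $\varphi$ gives a bijection $\fl\mapsto\fl'$ from $\cM$ to $\cM'$
and an isomorphism of Galois groups which matches the Frobenius elements.
Class field theory turns the Frobenius element at $\fl$
into a $p$-adic logarithm $r(\fl)$,
lying in a field $V$ of degree at most $2$ over $\bQ_p$,
and turns the isomorphism into a $\bQ_p$-linear map $T$.
We do not try to recognize any structure on $V$ from the quandle.
We just restrict $T$ to the eigenlines of conjugation.
On a line, $T$ is multiplication by a single number.
That number carries many logarithms of algebraic numbers to such logarithms,
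and so it is rational.
The outcome is a formula
\[
r'(\fl')=a\,r(\fl)+b\,r(\bar\fl),\qquad a,b\in\bQ,
\]
valid for all $\fl\in\cM$ at once, from which the theorem can be read off.

\begin{remark}
We describe what is taken from earlier work and what has been simplified.

(1)
The passage to $T$, and the idea of studying it by a transcendence argument,
are due to Takahashi \cite[\S4]{Takahashi2019}.
His proof then branches.
For $\dim V=1$ he has two arguments, according to the type of $K$,
both based on the $p$-adic Six Exponentials Theorem.
For $\dim V=2$ he either applies Waldschmidt's rank theorem
(\cite{Waldschmidt1981}) to a $3\times 7$ matrix,
or characterizes the line $\bQ_p\subset V$ by means of the sums $r(\fl)+r(\bar\fl)$
and six exponentials, and then returns to a one-dimensional argument.
The formula above replaces all of these branches.
Beyond basic algebraic number theory, we quote only
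class field theory and the Chebotarev density theorem, which he uses as well.

(2)
Lemma \ref{lem_rational} is not new.
It is a weak form of the $p$-adic Six Exponentials Theorem (\cite{Serre1966}),
and our proof is the classical method of auxiliary functions
(\cite{Lang1966}, \cite{Ramachandra1968}).
It is short because we can afford five logarithms in place of three.
A reader who accepts that theorem may skip this proof.
For an elementary account of a real analogue, see \cite{Waldschmidt2022}.
The device of splitting into lines before using such a result
comes from Serre's treatment of abelian $\ell$-adic representations
of composites of quadratic fields (\cite[Ch.~III, \S3]{Serre1968}).

(3)
Shimizu \cite{Shimizu2026} has recently adapted Takahashi's method
to a different problem, the pro-$p$ Neukirch--Uchida theorem.
He assumes the weak $p$-adic Schanuel conjecture,
and reports that a proof of it has been announced.
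Nothing of that strength is needed here.
We know of no earlier proof of Theorem \ref{thm_main}
other than those in \cite{Takahashi2019}.
\end{remark}

\medbreak
Section 2 defines the quandles and passes from them to Galois groups.
Section 3 contains the lemma on logarithms.
In Section 4 we linearize the Galois group and prove the theorem.

\section{Quandles and Galois groups}

Let $K$ be a number field, $X$ a nonempty open subscheme of $\Spec\cO_K$
and $\cM$ a set of closed points of $X$ of Dirichlet density $1$.
Let $\tilde X$ be the normalization of $X$ in a Galois extension of $K$,
finite or not, which is unramified at all closed points of $X$.
Write $G$ for the profinite group $\Aut(\tilde X/X)$.

\begin{definition}[\cite{Takahashi2019}]
Let $Q$ be the set of points of $\tilde X$ over $\cM$,
topologized as the inverse limit of the corresponding discrete sets
for the finite Galois subcovers.
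For $x,y\in Q$ put $x\rhd y=s_x(y)$,
where $s_x\in G$ is the Frobenius automorphism at $x$.

This quandle is called $Q(X,\cM)$ if $\tilde X$ is the largest cover as above,
and $Q^\ab(X,\cM)$ if it is the largest abelian one.
In the latter case $G=\pi_1^\ab(X)$.
\end{definition}

The space $Q$ is Hausdorff, the action of $G$ on it is continuous,
and the orbits are the fibers of $Q\to\cM$.
If $G$ is abelian, $s_x$ depends only on the prime $\fl\in\cM$ below $x$,
and we write it as $s_\fl$.

By the Chebotarev density theorem,
each automorphism of a finite Galois subcover
is the Frobenius automorphism at some point over $\cM$.
Hence the elements $s_x$ are dense in $G$.
Moreover $G$ acts faithfully on $Q$,
since each finite Galois subcover has a point over $\cM$
with trivial Frobenius, that is, with trivial stabilizer.

\begin{proposition}\label{prop_group}
Let $\cM'$, $G'$ and $Q'$ come from a second set of such data,
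and let $\varphi: Q\to Q'$ be an isomorphism of topological quandles.
Then there is an isomorphism $\psi: G\to G'$ of topological groups
with $\psi(s_x)=s_{\varphi(x)}$ for all $x\in Q$,
and $\varphi$ lies over a bijection $\cM\to\cM'$.
\end{proposition}
\begin{proof}
Consider the closed, hence compact, subgroup
\[
\Gamma=\{(g,g')\in G\times G' \mid \varphi(gy)=g'\varphi(y)\text{ for all }y\in Q\}.
\]
It contains every pair $(s_x,s_{\varphi(x)})$.
So its projections to $G$ and $G'$ have dense compact images, and are surjective.
They are injective because the actions are faithful.
Thus $\Gamma$ is the graph of the required $\psi$.
As $\varphi$ is equivariant with respect to $\psi$, it induces a bijection of orbits.
\end{proof}

\section{$p$-adic logarithms}

Let $k$ be a finite extension of $\bQ_p$.
The logarithm $\ln:\cO_k^\times\to k$ is a continuous homomorphism,
compatible with $\bQ_p$-embeddings of fields.
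Its kernel is the finite group of roots of unity in $k$,
and its image is a $\bZ_p$-lattice in $k$.
It maps $1+p^2\cO_k$ isomorphically onto $p^2\cO_k$, with inverse $\exp$.

For a number field $E\subset k$,
let $\cL_E$ be the $\bQ$-span of $\ln(E\cap\cO_k^\times)$.

\begin{lemma}\label{lem_rational}
Let $x_1,\dots,x_5\in\cL_E$ be linearly independent over $\bQ$.
If $\gamma\in k$ satisfies $\gamma x_1,\dots,\gamma x_5\in\cL_E$,
then $\gamma\in\bQ$.
\end{lemma}
\begin{proof}
Suppose that $\gamma\notin\bQ$.
Fix a power $t$ of $p$ with $t,\gamma t\in p^2\cO_k$.
After multiplying the $x_\nu$ by a sufficiently divisible positive integer,
we may assume that they lie in $pt\cO_k$
and that the ten numbers $\exp(x_\nu)$, $\exp(\gamma x_\nu)$ lie in $E$.
The set
\[
S_m=\{m_1x_1+\dots+m_5x_5 \mid m_\nu\in\bZ,\ 0\le m_\nu<m\}\subset pt\cO_k
\]
has $m^5$ elements.
For a large integer $n$, consider the functions on $pt\cO_k$ of the form
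\[
f(z)=\sum_{0\le i,j<n^3}a_{ij}\exp((i+j\gamma)z),
\qquad a_{ij}\in\bZ,\quad |a_{ij}|\le 2^{n^4}.
\]
If $m\ge n$ and $z\in S_m$, each exponential in this sum
is a monomial in our ten numbers with exponents at most $m^4$.
So there are positive integers $d$ and $C$, depending only on the ten numbers,
such that
\begin{equation}\label{eq_size}
d^{m^4}f(z)\in\cO_E
\quad\text{and}\quad
\|d^{m^4}f(z)\|\le C^{m^4}
\qquad(m\ge n,\ z\in S_m).
\end{equation}
Here $\|\xi\|$ is the largest absolute value of $\xi$
under the complex embeddings of $E$.

\emph{Some $f$, with $a_{ij}$ not all zero, vanishes on $S_n$.}
For $B\geq 1$ there are $O(B^{[E:\bQ]})$ elements $\xi\in\cO_E$ with $\|\xi\|\le B$.
By \eqref{eq_size}, there are therefore at most $2^{O(n^9)}$ possibilities
for the restriction of $f$ to the $n^5$ points of $S_n$.
But there are more than $2^{n^{10}}$ families $(a_{ij})$ with $0\le a_{ij}\le 2^{n^4}$.
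For large $n$, two of them give the same restriction,
and we take their difference.

\emph{If $f$ vanishes on $S_m$ with $m\ge n$, then it vanishes on $S_{m+1}$.}
The series $f(tw)$ belongs to $\cO_k[[w]]$ and has $m^5$ distinct zeros in $p\cO_k$.
A series in $\cO_k[[w]]$ which vanishes at $u\in p\cO_k$
is divisible by $w-u$ in $\cO_k[[w]]$.
Dividing out the zeros one at a time, we get $f(pt\cO_k)\subseteq p^{m^5}\cO_k$.
Now let $z\in S_{m+1}$ and $\xi=d^{(m+1)^4}f(z)$.
The rational integer $N_{E/\bQ}(\xi)$ is a multiple of $\xi$ in $\cO_E\subset\cO_k$,
so it is divisible by $p^{m^5}$.
By \eqref{eq_size} its absolute value is at most $C^{[E:\bQ](m+1)^4}$,
which is less than $p^{m^5}$ for all $m\geq n$ if $n$ is large.
Hence $\xi=0$.

By induction $f$ vanishes on every $S_m$, and in particular at $0,x_1,2x_1,\dots$.
Thus $\sum a_{ij}y_{ij}^e=0$ for all integers $e\ge0$,
where $y_{ij}=\exp((i+j\gamma)x_1)$.
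The $y_{ij}$ are distinct because $\gamma\notin\bQ$.
The Vandermonde determinant now forces all $a_{ij}$ to be zero, a contradiction.
\end{proof}

\section{Reconstruction for rational and quadratic fields}

From now on $[K:\bQ]\le2$, $X=\Spec\cO_K\setminus\{\fp\}$ and $G=\pi_1^\ab(X)$.
We write $c(\fl)$ for the residue characteristic of a prime $\fl$,
and put $p=c(\fp)$.
We regard $K$ as a subfield of $\overline{\bQ}_p$
by an embedding which induces $\fp$, so that $K_\fp$ is the closure of $K$.

\subsection{Linearization of the Galois group}

Let $h$ be the narrow class number of $K$.
For each prime $\fl\ne\fp$, choose a totally positive generator $\alpha_\fl$ of $\fl^h$.
(Positivity is no condition if $K$ is imaginary.)
Let $U=\cO_{K_\fp}^\times$, and let $A\subseteq U$ be the closure
of the group of totally positive units of $\cO_K$.
Artin reciprocity for the moduli $\fp^n\infty$ (\cite[Ch.~VI]{Neukirch1999})
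gives the following in the limit:
\emph{$U/A$ is identified with an open subgroup of index $h$ in $G$,
in such a way that the class of $\alpha_\fl$ is $s_\fl^h$.}

\begin{notation}
If $K$ is real quadratic, put $V=\bQ_p$ and $\beta_\fl=N(\fl)^h$.
Otherwise put $V=K_\fp$ and $\beta_\fl=\alpha_\fl$.
\end{notation}

\begin{proposition}\label{prop_linear}
Assume that $G$ is infinite.
Then there is a continuous homomorphism $\lambda: G\to V$
whose kernel is finite, whose image is a $\bZ_p$-lattice in $V$,
and which sends $s_\fl$ to
\[
r(\fl):=h^{-1}\ln\beta_\fl\qquad(\fl\neq\fp).
\]
\end{proposition}
\begin{proof}
It is enough to find a continuous homomorphism $\mu: U/A\to V$
onto a lattice, with finite kernel and with $\mu(\alpha_\fl)=\ln\beta_\fl$,
for then we can put $\lambda(g)=h^{-1}\mu(g^h)$.
If $K$ is not real quadratic, $A$ is finite and we take $\mu=\ln$.

Let $K$ be real quadratic.
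The $\bZ_p$-submodule $\ln A$ of $\ln U$ is nonzero,
and has infinite index since $G$ is infinite.
So $[K_\fp:\bQ_p]=2$, and $N_{K_\fp/\bQ_p}$ restricts to $N_{K/\bQ}$ on $K$.
Take $\mu=\ln\circ N_{K_\fp/\bQ_p}=\Tr_{K_\fp/\bQ_p}\circ\ln$.
It kills $A$, maps $U$ onto a lattice in $\bQ_p$
and sends $\alpha_\fl$ to $\ln\beta_\fl$.
The elements of trace zero in $\ln U$ form a module of rank $1$,
in which $\ln A$ has finite index.
Hence the kernel of $\mu$ on $U/A$ is finite.
\end{proof}

\begin{remark}\label{rem_independent}
If $K$ is not real quadratic,
the numbers $r(\fl)$ do not depend on the choice of the $\alpha_\fl$,
since all units are roots of unity.
They are also linearly independent over $\bQ$.
Indeed, a relation $\sum n_\fl r(\fl)=0$ with $n_\fl\in\bZ$ makes
$\prod\alpha_\fl^{n_\fl}$ a root of unity, so that $\prod\fl^{hn_\fl}=(1)$.
\end{remark}

\subsection{The main theorem}

Let $K'$, $\fp'$ and $X'$ be a second triple of the same kind.
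We write $G'$, $V'$, $r'$ and so on for the objects attached to it.

\begin{theorem}[Takahashi]\label{thm_main}
Suppose that $G$ or $G'$ is infinite.
Let $\cM\subset X$ and $\cM'\subset X'$ be sets of primes of density $1$, and
$\varphi: Q^\ab(X,\cM)\to Q^\ab(X',\cM')$
an isomorphism of topological quandles.
Then $\varphi$ lies over a bijection $\cM\to\cM';\ \fl\mapsto\fl'$,
and the following hold.

(1)
$c(\fl')=c(\fl)$ for all $\fl\in\cM$.

(2)
There is an isomorphism $\sigma: K\to K'$ with $\sigma(\fp)=\fp'$.

(3)
If $K$ is not real quadratic,
one can take $\sigma$ such that $\fl'=\sigma(\fl)$ for all $\fl\in\cM$.
\end{theorem}

\begin{remark}
The proof uses only the bijection and an isomorphism $\psi: G\to G'$
with $\psi(s_\fl)=s_{\fl'}$.
An isomorphism $Q(X,\cM)\to Q(X',\cM')$ also provides these,
by Proposition \ref{prop_group} and abelianization.
So the theorem holds for those quandles too.
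\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Proposition \ref{prop_group} gives the bijection and $\psi$.
In particular both $G$ and $G'$ are infinite.
The kernels of $\lambda$ and $\lambda'$ are the torsion subgroups,
so $\psi$ induces a topological isomorphism
of the nonzero lattices $\lambda(G)$ and $\lambda'(G')$.
Therefore $p=p'$, and we obtain a $\bQ_p$-linear map
\[
T: V\to V'\quad\text{with}\quad T(r(\fl))=r'(\fl')\qquad(\fl\in\cM).
\]
Both $K$ and $K'$ now lie in $\overline{\bQ}_p$.
Put $E=KK'$ and $k=K_\fp K'_{\fp'}$.

Let $\Sigma$ be the set of rational primes $l\ne p$
which split completely in $K$ and have all their prime factors in $\cM$.
Since $\cM$ has density $1$,
the completely split primes outside $\Sigma$ have density $0$.
In particular $\Sigma$ is infinite.

\medbreak
\emph{The form of $T$.}
Let $\Lambda$ be the $\bQ$-span of $r(\cM)$.
Both $\Lambda$ and $T(\Lambda)$ lie in $\cL_E$.
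On a one-dimensional $\bQ_p$-subspace $W$ of $V$,
the map $T$ is multiplication by an element of $k$.
By Lemma \ref{lem_rational}, this element is rational
whenever $W\cap\Lambda$ has infinite dimension over $\bQ$.

The line $W=\bQ_p$ has this property:
for $l\in\Sigma$, the sum $\sum_{\fl\mid l}r(\fl)$ equals $\ln l$ or $2\ln l$,
and these numbers are linearly independent over $\bQ$.
If $V\ne\bQ_p$, then $K$ is imaginary, $\bar\fp=\fp$,
and conjugation extends to $V$ with $r(\bar\fl)=\overline{r(\fl)}$.
The complementary line $W=\{z\in V\mid\bar z=-z\}$ then has the property too,
by Remark \ref{rem_independent},
since it contains $r(\fl)-r(\bar\fl)$ for every $\fl$ over $\Sigma$.

Write the rational multipliers on these two lines as $a+b$ and $a-b$.
If $V=\bQ_p$, take $b=0$ and omit all terms involving conjugates.
Then $T(z)=az+b\bar z$, and so
\begin{equation}\label{eq_main}
r'(\fl')=a\,r(\fl)+b\,r(\bar\fl)\qquad\text{for all }\fl\in\cM,
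\end{equation}
with $a,b\in\bQ$. We deduce the three assertions.

\medbreak
(1)
Clear the denominators in \eqref{eq_main}.
As the kernel of $\ln$ is finite, we get
$(\beta'_{\fl'})^u=\beta_\fl^v\beta_{\bar\fl}^w$ with $u,v,w\in\bZ$ and $u>0$.
Taking absolute values of norms from $E$ to $\bQ$,
we see that a positive power of $c(\fl')$ is a power of $c(\fl)$.
Hence $c(\fl')=c(\fl)$.

\medbreak
(2)
We claim that $K=K'$ in $\overline{\bQ}_p$.
This is clear if both fields are $\bQ$, so by symmetry let $K$ be quadratic.
Each $l\in\Sigma$ lies below two primes of $\cM$,
hence by (1) below two primes of $\cM'$.
So $K'$ is quadratic, and the primes which split in $K$ but not in $K'$ have density $0$.
If $K\ne K'$, they would have density $1/4$ by the Chebotarev density theorem.
Thus $K=K'$.
Also $\fp=\fp'$, since both are induced by the valuation of $\overline{\bQ}_p$.

\medbreak
(3)
For $K=\bQ$ this is (1), so let $K=K'$ be imaginary. Then $r=r'$.
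For a prime $\fl$ over $\Sigma$ we have $\fl\neq\bar\fl$,
and $\fl'\in\{\fl,\bar\fl\}$ by (1).
By Remark \ref{rem_independent} we may compare coefficients in \eqref{eq_main},
and find that $(a,b)$ is $(1,0)$ or $(0,1)$.
Let $\sigma$ be the identity in the first case and the conjugation in the second.
It fixes $\fp$, because $b\ne0$ occurs only when $\bar\fp=\fp$.
Now \eqref{eq_main} reads $r(\fl')=r(\sigma(\fl))$ for all $\fl\in\cM$,
and Remark \ref{rem_independent} gives $\fl'=\sigma(\fl)$.
\end{proof}

\end{document}
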